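\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Qs}{Q_{\rm s}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{frontmatter}

\title{Saturation and geometrical scaling beyond the dipole -- \\
from inclusive deep inelastic scattering \\ to all color multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometrical scaling (GS) of inclusive cross-sections rests on a property of the color dipole. Particle correlations depend also on the quadrupole, for which GS has been conjectured and observed numerically. We prove that under fixed coupling, large $N_c$ evolution of a homogeneous, signature-even target every multipole approaches a universal function of distances measured in units of the inverse saturation momentum. No Gaussian approximation is made. GS of the Weizs\"acker-Williams gluon distribution and of dijet production follows.
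\end{abstract}

\end{frontmatter}

\section{Deep inelastic scattering}

In this note we extend geometrical scaling \cite{SGK} from the dipole to all single-trace correlators of Wilson lines. In Ref.~\cite{Pra} GS of deep inelastic scattering (DIS) and of one-particle spectra is obtained from the premise that the dipole cross-section and the unintegrated gluon distribution depend on energy only through the saturation momentum $\Qs$. For the dipole this is explained by the traveling waves \cite{MT,MP} of the Balitsky-Kovchegov (BK) equation \cite{BK}. However, the Weizs\"acker-Williams (WW) gluon distribution and multi-particle spectra involve the quadrupole \cite{JK,DMXY,DMSX}. Its evolution kernel changes sign, so the theory of traveling waves does not apply to it.

Dominguez, Mueller, Munier and Xiao \cite{DMMX} conjectured GS for the quadrupole and the WW distribution on the basis of the dilute and dense limits. It has been seen in lattice solutions \cite{DJLSV,MPR} of the JIMWLK equation \cite{JIMWLK}. Analytical results exist in the Gaussian approximation \cite{IT} (see \cite{CK} for a recent test) and deep in saturation, with real emission dropped \cite{BSA}. To our knowledge there has been no derivation from the full equations.

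Let $t=(\alpha_{\rm s}N_c/\pi)\ln(x_0/x_{\rm Bj})$. For even $n$ the multipoles are
\begin{equation}
W_n(t;x_1,\ldots,x_n)=\lim_{N_c\to\infty}\frac{1}{N_c}\,\E\,{\rm tr}\,
U_{x_1}U^\dagger_{x_2}\cdots U_{x_{n-1}}U^\dagger_{x_n},
\end{equation}
with $S=W_2$ and $N=1-S$. We write $\av{\cdot}$ for the averaged, normalized trace and $\|a\|_p=\av{(a^\dagger a)^{p/2}}^{1/p}$.

We take the usual large $N_c$ framework as given. At every $t$ the $W_n$ are traces of unitary matrices. They solve the factorized leading order hierarchy, Eq.~(\ref{hier}) below. On bounded intervals of $t$ one has $N\le Cr^{\epsilon_0}$ for some $\epsilon_0>0$, which makes the equations convergent. About the target we assume:
\begin{itemize}
\item[(i)] invariance under translations, rotations and the signature transformation $U\to U^\dagger$, all of which are symmetries of the evolution \cite{KL};
\item[(ii)] at $t=0$, $S\ge0$, $S\not\equiv1$, and $\|U_x-U_y\|_p\le C_p|x-y|^\beta$ for all even $p$ and some $\beta>\gamma_c$.
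\end{itemize}
Here $\gamma_c\simeq0.6275$ solves $\chi(\gamma)=\gamma\chi'(\gamma)$ for the BFKL eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. We put $\lambda_c=\chi(\gamma_c)/\gamma_c\simeq4.88$. The target need not be Gaussian. The McLerran-Venugopalan model \cite{MV} satisfies (ii) for any $\beta<1$, because there $U_x^\dagger U_y$ is a free unitary Brownian motion, with spectrum within $O(\sqrt{-\ln S})$ of unity \cite{Biane}.

Our main result is the following. {\em There exist functions $W_n^*$, the same for all such targets, for which
\begin{equation}
\lim_{t\to\infty}W_n\Big(t;\frac{x_1}{\Qs(t)},\ldots,\frac{x_n}{\Qs(t)}\Big)=W_n^*(x_1,\ldots,x_n)
\label{main}
\end{equation}
for every even $n$, uniformly on bounded sets. The target enters only through the constant $Q_0$ in}
\begin{equation}
\Qs^2(t)=Q_0^2\,e^{\lambda_ct}(1+t)^{-3/(2\gamma_c)}.
\label{Qs}
\end{equation}

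For $n=2$ this is the law of Refs.~\cite{MT,MP}. We need it for the full kernel, together with the bound
\begin{equation}
N(t,r)\le C_\gamma\,(r\Qs(t))^{2\gamma}\qquad\text{for all } t,\,r \text{ and } 0<\gamma<\gamma_c.
\label{Nbound}
\end{equation}
In the rest of this section we deduce both from known theorems on branching random walks. The new argument is in Sect.~2.

In Mueller's cascade \cite{Mueller} a dipole $(0,1)$ in the complex plane splits into $(0,z)$ and $(z,1)$ at the rate $d\Lambda=d^2z/(2\pi|z|^2|1-z|^2)$, and
\begin{equation}
\int d\Lambda\,\big(|z|^{2\gamma}+|1-z|^{2\gamma}-1\big)=\chi(\gamma),\qquad 0<\gamma<1.
\label{chi}
\end{equation}
The logarithms of the dipole sizes $r_u(t)$ form a branching L\'evy process with $\E\sum_ur_u^{2\gamma}=e^{\chi(\gamma)t}$. It is the increasing limit of finite cascades in which daughters smaller than $\epsilon$ times their parent are discarded \cite{BM}. In such a cascade the BK equation cancels the drift of $\prod_uS(t-s,r\,r_u(s))$, except for the discarded daughters. These contribute at most $C\epsilon^{\epsilon_0}\sum_ur_u^{\epsilon_0}$, where we may take $\epsilon_0<2$. Letting $\epsilon\to0$ we get
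\begin{equation}
S(t,r)=\E\prod_uS\big(0,r\,r_u(t)\big).
\label{McKean}
\end{equation}

Put $V_u=\chi(\gamma_c)t-2\gamma_c\ln r_u$. At integer times $t=k$ this is a non-lattice branching random walk that never dies out. By (\ref{chi}), at $t=1$,
\[
\E\sum e^{-V_u}=1,\qquad \E\sum V_ue^{-V_u}=0,\qquad \E\sum V_u^2e^{-V_u}<\infty .
\]
The sums $\sum e^{-V_u}$ and $\sum (V_u)_+e^{-V_u}\le\sum e^{-V_u/2}$ have a moment of some order $p>1$. Indeed, for $1<p\le2$ the Burkholder-Davis-Gundy inequality bounds the $p$-th moment of the martingale $e^{-\chi(\gamma)t}\sum r_u^{2\gamma}$ through the $p$-th powers of its jumps, and $\int d\Lambda\,\big||z|^{2\gamma}+|1-z|^{2\gamma}-1\big|^p$ is finite for $p\gamma<1$.

Under these conditions Madaule (\cite{Madaule}, Theorem 1.1 and Proposition 2.1), building on A\"id\'ekon \cite{Aidekon}, proved two facts about the points $y_u=V_u-\frac32\ln k$. First, they converge in law to a Poisson process of intensity $cZe^ydy$, with each atom replaced by an independent copy of a fixed cluster. The random variable $Z>0$ is the limit of $\sum V_ue^{-V_u}$. Second, for each $\nu>1$,
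\begin{equation}
{\rm Prob}\Big(\sum_ue^{-\nu y_u}\ge e^{\nu a}\Big)\le C(1+a)e^{-a},\qquad a\ge1,\ k\ge2.
\label{tail}
\end{equation}

We have $(r\,r_u)^{2\gamma_c}=(r\bar Q)^{2\gamma_c}e^{-y_u}$ with $\bar Q^{2\gamma_c}=e^{\chi(\gamma_c)k}k^{-3/2}$. Take $\nu=\beta/\gamma_c$. Then (ii) and (\ref{McKean}) give $N\le\E\min\{1,C(r\bar Q)^{2\beta}\sum e^{-\nu y_u}\}$. Since $\min(1,a)\le a^{\gamma/\beta}$, Eq.~(\ref{tail}) implies (\ref{Nbound}) at integer times. Other times follow from $N(k+s,r)\le\E\sum N(k,r\,r_u(s))$.

Equation (\ref{tail}), used with an exponent between 1 and $\nu$, also shows that points with large $|y_u|$ are negligible in (\ref{McKean}), uniformly in $k$. Averaging over the Poisson process therefore gives $S\to\E\exp[-c'Z(r\bar Q)^{2\gamma_c}]$ at fixed $r\bar Q$. Here $c'>0$ by (ii) and $c'<\infty$ by (\ref{Nbound}). Absorbing $c'$ in $Q_0$ we arrive at
\begin{equation}
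S(t,r/\Qs(t))\to S^*(r)=\E\exp(-Zr^{2\gamma_c}).
\label{Sstar}
\end{equation}
The same reasoning works along the times $k/m$ for any integer $m$, necessarily with the same limit. Finally, $|S(r)-S(r')|^2\le2N(|r-r'|)$ and (\ref{Nbound}) give equicontinuity in $r\Qs$ and, through the BK equation, in $t$. Thus (\ref{Sstar}) holds for continuous $t$. For massless quarks GS of $F_2/Q^2$ follows as in Ref.~\cite{Pra}.

\section{Multi-parton scattering}

The proof of (\ref{main}) goes by induction in $n$. We isolate the part of $W_n$ that is not fixed by lower multipoles and show that its own growth is slower than the motion of $\Qs$. Constants $C$ may depend on $n$, the exponents and the target.

\medskip\noindent{\em Evolution equations.} Define
\begin{equation}
\Gamma_x=\begin{pmatrix}0&U_x\\U_x^\dagger&0\end{pmatrix},\qquad P^\pm_x=\tfrac12(1\pm\Gamma_x).
\end{equation}
Since $\Gamma_x^2=1$, the $P_x^\pm$ are orthogonal projectors. By (i), $\av{\Gamma_{x_1}\cdots\Gamma_{x_n}}$ equals $W_n$ for even $n$, and it vanishes for odd $n$. Also $\|\Gamma_x-\Gamma_y\|_2^2=2N$. Indices are cyclic, and link $i$ joins $x_i$ to $x_{i+1}$. We set
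\[
r_i=|x_i-x_{i+1}|,\qquad K_i=\frac{x_i-z}{|x_i-z|^2},\qquad J_i=K_i-K_{i+1},
\]
so that $|J_i|=r_i/(|z-x_i||z-x_{i+1}|)$.

Let $a_i$ be any linear combination of $1$ and $\Gamma_{x_i}$, and let $A_{ij}=a_{i+1}\cdots a_j$. A JIMWLK step, in the Langevin form of Ref.~\cite{LM}, conjugates $a_i$ by $\exp(-i\int d^2z\,K_i\cdot\Xi_z)$. Here $\Xi_z={\rm diag}(U_z\xi_zU_z^\dagger,\xi_z)$ and $\xi$ is white noise. The Fierz identity and factorization give $\av{\Xi_zA\,\Xi_zB}\propto\av A\av B+\av{A\Gamma_z}\av{B\Gamma_z}$. Expanding to second order in $\xi$ we obtain
\begin{equation}
\partial_t\av{a_1\cdots a_n}=-\frac1{4\pi}\int d^2z\sum_{i,j}J_i\cdot J_j\,T_{ij},
\label{hier}
\end{equation}
where $T_{ii}=\av{a_1\cdots a_n}$ and, for $i\ne j$,
\begin{equation}
T_{ij}=\av{A_{ij}}\av{A_{ji}}+\av{A_{ij}\Gamma_z}\av{A_{ji}\Gamma_z}
=2\sum_\pm\av{A_{ij}P_z^\pm}\av{A_{ji}P_z^\pm}.
\label{T}
\end{equation}
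For $a_i=\Gamma_{x_i}$ and $n=2,4$ these are the BK equation and the quadrupole equation of Refs.~\cite{JK,DMMX}. The hierarchy is invariant under dilations.

At $z=x_i$ the operator $a_i$ acts on $P_z^\pm$ as a number, so $T_{ij}=T_{i-1,j}$ there for all $j$. The coefficient of $K_i\cdot K_j$ in (\ref{hier}) is $T_{ij}-T_{i-1,j}-T_{i,j-1}+T_{i-1,j-1}$, and it therefore vanishes at $z=x_i$ and at $z=x_j$. Moving $z$ to $z'$ changes each trace by at most $C\|\Gamma_z-\Gamma_{z'}\|_2$. Using $2|K_i||K_j|\le K_i^2+K_j^2$ we find
\begin{equation}
\Big|\sum_{i,j}J_i\cdot J_jT_{ij}\Big|\le C\sum_i\frac{\|\Gamma_z-\Gamma_{x_i}\|_2}{|z-x_i|^2}.
\label{UV}
\end{equation}
For bounded $x_i$ the integrand is also $O(|z|^{-4})$ at infinity.

\medskip\noindent{\em Subtracted multipoles.} For $n\ge4$ choose projectors of alternating sign:
\begin{equation}
R_n=\av{P^+_{x_1}P^-_{x_2}\cdots P^+_{x_{n-1}}P^-_{x_n}}=\pm2^{-n}W_n+\text{lower multipoles}.
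\end{equation}
For example $16R_4=W_4+1-S_{12}-S_{23}-S_{34}-S_{41}+S_{13}+S_{24}$, which is essentially the $B$-reggeon of Ref.~\cite{Breg}.

The advantage of projectors is that $P_x^\pm P_y^\mp=\pm\frac12P_x^\pm(\Gamma_x-\Gamma_y)$. Consider any cyclic product of projectors, at points $y_k$, with $m$ changes of sign. Write each projector twice, group neighbors in pairs and apply H\"older's inequality for traces. This gives
\begin{equation}
\big|\av{P_{y_1}P_{y_2}\cdots}\big|\le\prod_{k:\ \text{sign changes}}\|\Gamma_{y_k}-\Gamma_{y_{k+1}}\|_m .
\label{Holder}
\end{equation}
Conversely, $\Gamma_x-\Gamma_y=2(P_x^+P_y^--P_x^-P_y^+)$ and $\|P_x^\pm P_y^\mp\|_n^n=R_n(x,y,\ldots,x,y)$. Hence
\begin{equation}
\|\Gamma_x-\Gamma_y\|_n\le4\,R_n(x,y,\ldots,x,y)^{1/n}.
\label{converse}
\end{equation}

Let $F^{(i)}$ denote a function $F$ with $x_i$ replaced by $z$. For adjacent links Eq.~(\ref{T}) reads $T_{i-1,i}=S_{iz}R_n^{(i)}+\frac12N_{iz}\av{A_{i,i-1}}$. Therefore
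\begin{equation}
\partial_tR_n={\cal L}R_n+\Sigma_n,\qquad
\Sigma_n=-\frac1{4\pi}\int d^2z\sum_{i,j}J_i\cdot J_jH_{ij},
\label{Req}
\end{equation}
\begin{equation}
{\cal L}F=-\frac1{2\pi}\int d^2z\sum_i\Big[J_{i-1}\cdot J_i\,S_{iz}F^{(i)}+\tfrac12J_i^2F\Big].
\end{equation}
The symmetric matrix $H$ has $H_{ii}=0$, $H_{i-1,i}=\frac12N_{iz}\av{A_{i,i-1}}$ and $H_{ij}=T_{ij}$ for non-adjacent links. It contains only $W_2,\ldots,W_{n-2}$. Since $R_n$ vanishes when two neighboring points coincide, rows $i$ and $i-1$ of $T-H$ agree at $z=x_i$. Thus (\ref{UV}) holds separately for $H$ and for $T-H$, and both integrals converge.

\medskip\noindent{\em A gap below $n/2$ pomerons.} For $S=1$ the operator ${\cal L}$ describes a closed chain of $n$ reggeized gluons \cite{BKP}. For any $|S|\le1$ it is dominated by
\begin{equation}
{\cal M}F=\frac1{2\pi}\int d^2z\sum_i\Big[|J_{i-1}\cdot J_i|\,F^{(i)}-\tfrac12J_i^2F\Big].
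\end{equation}
Introduce the weights
\begin{equation}
\Phi_\gamma=\prod_ir_i^\gamma,\qquad \tilde\Phi_\gamma=\Phi_\gamma\,e^{-\delta\sum_id_i},\qquad
d_i=\frac{|x_{i-1}-x_{i+1}|}{r_{i-1}+r_i}\in[0,1].
\end{equation}
We claim that there are $\delta,\kappa>0$ such that for all even $n\ge4$ and $\frac12\le\gamma\le\frac34$
\begin{equation}
{\cal M}\tilde\Phi_\gamma\le\mu\,\tilde\Phi_\gamma,\qquad \mu=n\big(\tfrac12\chi(\gamma)-\kappa\big).
\label{gap}
\end{equation}

To treat vertex $i$, use complex coordinates with $x_i=0$, $y=x_{i-1}$ and $y'=x_{i+1}$. Put $u=J_{i-1}|1-z/y|^\gamma$ and $u'=J_i|1-z/y'|^\gamma$. Then $|u|=b(z/y)/|z|$ and $|u'|=b(z/y')/|z|$, with $b(\zeta)=|1-\zeta|^{\gamma-1}$. Define
\[
q_i(z)=\frac{|u\cdot u'|}{2\pi},\qquad
\sigma_i=\frac1{4\pi}\int d^2z\,\big(u^2+u'^2-2|u\cdot u'|\big)\ge0 .
\]
Collected link by link, the terms $u^2$, $u'^2$ and the virtual terms reproduce (\ref{chi}). Hence, for any $0<\gamma<1$,
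\begin{equation}
\frac{{\cal M}\tilde\Phi_\gamma}{\tilde\Phi_\gamma}=\frac n2\chi(\gamma)-\sum_i\sigma_i
+\sum_i\int d^2z\,q_i\big(e^{-\delta\Delta_i}-1\big),
\label{identity}
\end{equation}
where $\Delta_i$ is the change of $d_{i-1}+d_i+d_{i+1}$ when $x_i$ moves to $z$. We need three estimates, for a parameter $0<\eta<1$.

(a) If $d_i\ge\eta$, then $\sigma_i\ge c_0\eta^2$ with $c_0>0$. Indeed, on the disc $|z-y|<\eta|y|/2$ we have $|z-y'|\ge\eta|y'|$. There $b(z/y)\ge(\eta/2)^{\gamma-1}$ and $b(z/y')\le\eta^{\gamma-1}$. Integrating $(|u|-|u'|)^2$ over the disc gives $\sigma_i\ge(2^{1-\gamma}-1)^2\eta^{2\gamma}/36$.

(b) Let $\ell=\min(|y|,|y'|)$ and $\omega=\min(1,|z|/\ell)$. Each of the three $d$'s changes by at most $\min(1,2|z|/\ell)$, so $|\Delta_i|\le\min(3,6\omega)$. Moreover $\int d^2z\,q_i\sqrt\omega\le C_0$ for all configurations. To see this, say $\ell=|y|$. The function $b(\zeta)\min(1,|\zeta|)^{1/2}$ is in $L^1\cap L^2$ for the scale invariant measure $d^2\zeta/|\zeta|^2$. The other factor obeys $b\le2+b\,1_{|1-\zeta|<1/2}$, whose last term is in $L^2$. The Schwarz inequality gives the bound.

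(c) If $\eta$ is small and $d_{i-1},d_i,d_{i+1}<\eta$, then $\int d^2z\,q_i\Delta_i\ge c_1>0$. Here $\Delta_i\ge-\min(3\eta,6\omega)\ge-6\sqrt{\eta\omega}$, so by (b) the negative part of the integral is at most $6C_0\sqrt\eta$. Furthermore $y/y'=1+O(\eta)$ and $x_{i+2}/y'=O(\eta)$. On the disc $|z+y'|<|y'|/4$ the new value of $d_{i+1}$ is thus
\[
\frac{|z|}{|z-y'|+|y'|}+O(\eta)\ge\frac3{13}-O(\eta).
\]
On the same disc $u=-u'+O(\eta/|y'|)$, so the integral of $q_i$ over it stays bounded away from zero as $\eta\to0$. This proves (c).

Fix such an $\eta$ and assign to vertex $i$ the term
\[
-\tfrac13(\sigma_{i-1}+\sigma_i+\sigma_{i+1})+\int d^2z\,q_i\big(e^{-\delta\Delta_i}-1\big)
\]
of (\ref{identity}). For $\delta\le1/3$ we have $e^{-\delta\Delta_i}-1\le-\delta\Delta_i+\delta^2\Delta_i^2$. In case (c) the term is at most $-c_1\delta+18C_0\delta^2$. Otherwise (a) and (b) bound it by $-c_0\eta^2/3+12C_0\delta$. For small $\delta$ both numbers are negative, and (\ref{gap}) follows.

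\medskip\noindent{\em Growth of solutions.} Let $F$ be a continuous, translation invariant solution of $\partial_tF={\cal L}F+\Sigma$. Suppose that on bounded time intervals $|F|\le C\prod_i\min(1,r_i^{2\alpha})$ for some $0<\alpha<1$. This holds for $R_n$ by (\ref{Holder}), because $\|\Gamma_x-\Gamma_y\|_n^n\le2^{n-1}N$. If $|F(t_0)|\le m_0\Phi_\gamma$ and $|\Sigma|\le g(t)\Phi_\gamma$ with continuous $g$, then
\begin{equation}
|F(t)|\le e^{n\delta}m(t)\,\Phi_\gamma,\qquad
m(t)=m_0e^{\mu(t-t_0)}+\int_{t_0}^tds\,e^{\mu(t-s)}g(s).
\label{growth}
\end{equation}

For the proof take $\Omega=e^{n\delta}m(t)\tilde\Phi_\gamma+\epsilon\,e^{Lt}\Phi_\alpha$ with $L>n\chi(\alpha)/2$. Equation (\ref{gap}), together with (\ref{identity}) at $\delta=0$, gives $\partial_t\Omega>{\cal M}\Omega+|\Sigma|$. We have $|F|<\Omega$ at $t_0$, and also whenever some $r_i>0$ is sufficiently small or large. The remaining configurations form a compact set modulo translations. So if $|F|<\Omega$ ever fails, there is a first time and a configuration at which $|F|=\Omega$. After multiplying $F$ by a constant phase, $F=\Omega$ and ${\rm Re}\,\partial_tF\ge\partial_t\Omega$ there. Comparing integrands gives ${\rm Re}\,{\cal L}F\le{\cal M}\Omega$ at this point, which is a contradiction. Letting $\epsilon\to0$ proves (\ref{growth}).

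From now on we take $\gamma<\gamma_c$ so close to $\gamma_c$ that
\begin{equation}
\mu<n\gamma\lambda_c/2 .
\label{slow}
\end{equation}
This is possible because $\chi(\gamma_c)=\gamma_c\lambda_c$ and $\kappa>0$. For $\kappa=0$ no $\gamma$ would satisfy (\ref{slow}).

\medskip\noindent{\em One scale for all moments.} Next we show that for every even $n$ and $0<\gamma<\gamma_c$, uniformly in $t$,
\begin{equation}
\|\Gamma_x-\Gamma_y\|_n\le C\,\big(|x-y|\,\Qs(t)\big)^\gamma .
\label{moments}
\end{equation}
The norm never exceeds 2, so it is enough to treat $\gamma$ near $\gamma_c$. The case $n=2$ is (\ref{Nbound}). Assume the bound for $n-2$, with an exponent $\gamma'\in(\gamma,\gamma_c)$. At a given $t$ choose units with $\Qs(t)=1$ and put
\[
w(r)=\min(1,r^{\gamma'}),\qquad v_i=w(|z-x_i|)+w(|z-x_{i+1}|).
\]
Then for $i\ne j$
\begin{equation}
|H_{ij}|\le C\,v_iv_j\prod_{k\ne i,j}w(r_k).
\label{Hbound}
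\end{equation}
For adjacent links this follows from $N_{iz}\le Cw(|z-x_i|)^2$ and (\ref{Holder}). For other links use the second form of (\ref{T}). Each trace there has at most $n-1$ projectors, hence at most $n-2$ sign changes. Every link $k\ne i,j$ survives in one of the two traces. In addition $P_z^\pm$ has the sign opposite to exactly one of $a_i,a_{i+1}$ and to exactly one of $a_j,a_{j+1}$. So (\ref{Holder}) gives (\ref{Hbound}).

Now cut out discs of radius $\rho=\prod_k\min(1,r_k)$ around all the points $x_i$. By (\ref{UV}) they contribute at most $C\rho^{\gamma'}=C\prod_kw(r_k)$ to $\Sigma_n$. Outside the discs
\[
\int d^2z\,J_i^2v_i^2\le C\,w(r_i)^2\big(1+\ln(r_i/\rho)\big).
\]
The logarithm comes from $|z-x_i|\le2r_i$, where $v_i\le Cw(r_i)$. Further out $v_i\le Cw(r_i)(|z-x_i|/r_i)^{\gamma'}$, and the integral converges since $\gamma'<1$. The Schwarz inequality yields
\[
|\Sigma_n|\le C\Big(1+\sum_k|\ln r_k|\Big)\prod_kw(r_k)\le C\,\Phi_\gamma .
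\]
In the original units $|\Sigma_n|\le C\Qs^{n\gamma}\Phi_\gamma$, with $C$ independent of $t$.

Initially $|R_n|\le C\Phi_\gamma$ by (ii) and (\ref{Holder}). For $s\le t$, Eq.~(\ref{Qs}) gives $\Qs(s)/\Qs(t)\le e^{-\lambda_c(t-s)/2}(1+t-s)^{3/(4\gamma_c)}$. Hence (\ref{growth}) and (\ref{slow}) imply $|R_n|\le C\Qs^{n\gamma}\Phi_\gamma$ for all $t$. Equation (\ref{converse}) then gives (\ref{moments}).

\medskip\noindent{\em The scaling limit.} Take any target and any sequence $t_k\to\infty$. The functions $W_n(t_k+s;x/\Qs(t_k))$ solve (\ref{hier}) in the variables $(s,x)$ and are bounded by 1. They are locally equicontinuous in $x$ by (\ref{Nbound}), and in $s$ by (\ref{UV}). A diagonal subsequence therefore converges locally uniformly for all $n$. By (\ref{UV}) and dominated convergence the limit solves (\ref{hier}) for all real $s$. By (\ref{Sstar}) its dipole is $S^*(re^{\lambda_cs/2})$. By (\ref{Holder}) and (\ref{moments}) it satisfies
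\begin{equation}
|R_n(s)|\le C\prod_i\min\big\{1,(r_ie^{\lambda_cs/2})^\gamma\big\},\qquad-\infty<s<\infty .
\end{equation}

Consider two such limits, possibly from different targets, and suppose that they agree up to order $n-2$. They then share ${\cal L}$ and $\Sigma_n$. The difference $D$ of their $R_n$ obeys $\partial_sD={\cal L}D$, and (\ref{growth}) gives
\begin{equation}
|D(s)|\le C\,e^{\mu(s-s_0)}\,e^{n\gamma\lambda_cs_0/2}\,\Phi_\gamma
\end{equation}
for every $s_0<s$. By (\ref{slow}) the right hand side vanishes as $s_0\to-\infty$. Thus $D=0$, and by induction all limits coincide. Their value at $s=0$ defines $W_n^*$, and (\ref{main}) is proved.

The same estimate shows how fast the initial correlations are forgotten. Take two targets with equal initial $W_2,\ldots,W_{n-2}$. These stay equal by (\ref{McKean}) and (\ref{growth}). Using (\ref{growth}) at $\gamma=\gamma_c$ we get
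\begin{equation}
|W_n-W_n'|\le C\,(1+t)^{3n/4}e^{-n\kappa t}\prod_i(r_i\Qs)^{\gamma_c}.
\label{memory}
\end{equation}
For a given dipole, the memory of a non-Gaussian initial quadrupole therefore decays at least as a power of $x_{\rm Bj}$.

\section{Dijets in ep, pp and pA collisions}

The leading order cross-section for $\gamma^*\to q\bar q$ on a target of area $S_\bot$ is \cite{DMXY}
\begin{multline}
\frac{d\sigma}{dz_qd^2k_1d^2k_2}\propto S_\bot\int d^2r\,d^2r'd^2b\;
e^{-ik_1\cdot(b+r-r')-ik_2\cdot b}\,\Psi(r)\Psi^*(r')\\
\times\big[1+W_4(b+r,b,0,r')-S(r)-S(r')\big].
\end{multline}
For massless quarks and a fixed momentum fraction $0<z_q<1$, the photon wave function $\Psi$ is $Q$ times an integrable function of $Qr$. Integrate over a bin with a smooth, compactly supported weight in $k_{1,2}/\Qs$. This replaces the phase by a function that decays rapidly in $b\Qs$. Since $|W_n|\le1$, we may take the limit (\ref{main}) under the integral. In every such bin, at fixed $\tau=Q^2/\Qs^2$,
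\begin{equation}
\frac{\Qs^4}{S_\bot}\frac{d\sigma}{dz_qd^2k_1d^2k_2}\to{\cal F}\Big(z_q,\tau,\frac{k_1}{\Qs},\frac{k_2}{\Qs}\Big),
\label{dijet}
\end{equation}
with universal ${\cal F}$. This includes the azimuthal correlation of the jets.

The WW distribution requires more care, because it is a second derivative of $W_4$ at coinciding points. With $B(x,y)=1-\Gamma_x\Gamma_y$ it is the Fourier transform of
\begin{equation}
G_{ij}(x-y)=\lim_{h\to0}h^{-2}\av{B(x,x+he_i)^\dagger B(y,y+he_j)},
\label{G}
\end{equation}
and the limits $h\to0$ and $t\to\infty$ must be exchanged. This is allowed because $\gamma_c>1/2$, by the argument familiar from Young integration \cite{Young}.

Set $\Qs(t)=1$ and take $1/2<\gamma<\gamma_c$. By (\ref{moments}), $\|B(x,y)\|_4\le C|x-y|^\gamma$. For a Schwartz function $f$ let $I(h)=\int d^2x\,f(x)B(x,x+he_i)$. The identity $B(x,z)=B(x,y)+B(y,z)-B(x,y)B(y,z)$ gives, for $h+h'\le1$,
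\begin{equation}
\|I(h+h')-I(h)-I(h')\|_2\le C\big(h^\gamma h'^\gamma+hh'^\gamma\big)\le C(h+h')^{2\gamma}.
\label{sew}
\end{equation}
The term $hh'^\gamma$ comes from shifting $f$. Since $2\gamma>1$, the sequence $2^kI(2^{-k}h)$ converges geometrically. Its limit is additive and bounded in $h$, so it equals $hA_i(f)$ for some vector $A_i(f)$. Summing the series gives
\[
\|I(h)/h-A_i(f)\|_2\le Ch^{2\gamma-1},
\]
uniformly in $t$. At fixed $h$ the smeared correlator in (\ref{G}) converges by (\ref{main}). Hence so does $G_{ij}$, and in every smooth bin of $k_{\rm T}/\Qs$
\begin{equation}
\varphi^{ij}_{\rm WW}(k_{\rm T},t)\equiv S_\bot\int d^2r\,e^{-ik_{\rm T}\cdot r}G_{ij}(r)\to S_\bot\,\varphi_*^{ij}(k_{\rm T}/\Qs).
\label{WW}
\end{equation}
The trace of (\ref{WW}) is the conjecture of Ref.~\cite{DMMX}, and it has the form adopted for the unintegrated glue in Ref.~\cite{Pra}. The traceless part gives GS of linearly polarized gluons.

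At large $N_c$, nearly back-to-back forward dijets in pp and pA collisions probe five gluon distributions of the target \cite{DMXY}. They are the Fourier transforms of $\nabla^2S$, $S\nabla^2S$, $(\nabla S)^2$, $SG_{ii}$ and $S^2G_{ii}$. Each arises as in (\ref{G}) from the increments $\Gamma_{x+he_i}-\Gamma_x$ or $B(x,x+he_i)$, tensored with copies of $\Gamma_x$. Moving such a copy by $h$ adds $O(h^\gamma h'^\gamma)$ to (\ref{sew}). All five therefore scale as in (\ref{WW}).

Since the limits are universal, a nucleus enters (\ref{dijet}) and (\ref{WW}) only through $S_\bot$ and $Q_0$. Different nuclei and different energies fall asymptotically on the same curves.

\section{Summary}

We have shown that at large $N_c$ GS extends from the dipole to all multipoles, with a single saturation momentum and universal scaling functions. The reason is the gap (\ref{gap}). The part of a multipole that is not fixed by the lower ones grows more slowly than $n/2$ pomerons, so it cannot keep up with $\Qs$.

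The result is asymptotic. It has been obtained at leading logarithmic accuracy and fixed coupling, where the growth (\ref{Qs}) is known to be faster than in the data. We have proved $\kappa>0$ without determining its best value, and we have no closed form for $W_n^*$. The construction of the continuum JIMWLK ensemble itself has not been discussed.

Finite $N_c$, running coupling, impact parameter dependence and signature-odd correlations remain to be studied. So do collisions of two dense systems, where the spectra are not given by finitely many multipoles.

\end{document}
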